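\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathfrak{e}}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Threshold asymptotics of the spectral function\\ of the one-dimensional Fermi polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a mobile impurity coupled by a repulsive contact interaction to a one-dimensional free Fermi gas of particles of the same mass. For every coupling and every momentum other than $\pm k_F$, we prove that the infinite-volume spectral measure of the impurity has a density near its lower edge, and we find the asymptotics of this density with the exact exponent and constant factor. This establishes the edge singularity predicted by nonlinear Luttinger liquid theory. At $\pm k_F$ we obtain the asymptotics of the integrated density. At odd multiples of $k_F$ the constant is independent of the coupling, and from $3k_F$ on the exponent has a jump at these momenta.
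\end{abstract}

\tableofcontents

\section{Introduction}

The response of a Fermi sea to a single foreign particle is a basic question of many-body theory. A static impurity makes the ground state orthogonal to the unperturbed one in the thermodynamic limit \cite{And}, and its sharp spectral line turns into a power law \cite{ND}; see \cite{GKMO} for rigorous bounds on the overlap. In one dimension the power law is expected to survive when the impurity can recoil \cite{OFN}. The mobile impurity is also the building block of nonlinear Luttinger liquid theory, which predicts such singularities for general one-dimensional quantum fluids \cite{ISG}.

The standard microscopic example is McGuire's Hamiltonian \cite{McG}
\begin{equation}\label{eq:McG}
-\sum_{j=0}^N\frac{\partial^2}{\partial x_j^2}+2c\sum_{j=1}^N\delta(x_j-x_0),\qquad c>0,
\end{equation}
for $N$ fermions $x_1,\dots,x_N$ and an impurity $x_0$ on a circle of length $L$. We take $N$ odd and choose units in which the Fermi momentum $k_F$ equals $1$, so that
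\[
L=\pi N,\qquad h:=\frac{2\pi}{L}=\frac2N .
\]
The Fermi sea $\Omega_N$ is the normalized Slater determinant of the $N$ plane waves with momenta $q\in h\Z\cap(-1,1)$. Its energy is $E_N^0=\sum q^2$. In the variables $y_j=x_j-x_0$, at total momentum $p$ and after subtraction of $E_N^0$, the Hamiltonian becomes
\begin{equation}\label{eq:fiber}
H_N(p)=\Big(p+i\sum_{j=1}^N\partial_{y_j}\Big)^2-\sum_{j=1}^N\partial_{y_j}^2+2c\sum_{j=1}^N\delta(y_j)-E_N^0 .
\end{equation}
It is defined by its quadratic form on antisymmetric periodic $H^1$ functions. We allow all real $p$; values outside $h\Z$ correspond to a twisted boundary condition for the impurity. Let $\mu_{N,p}$ be the spectral measure of $H_N(p)$ in the vector $\Omega_N$. By Proposition \ref{prop:limit} below, the weak limit
\[
\mu_p=\lim_{N\to\infty}\mu_{N,p_N},\qquad p_N\to p,
\]
exists and depends only on $p$. Its density $A(p,\omega)$, where it exists, is the spectral function of the impurity. The edge singularity conjecture for this model states that
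\begin{equation}\label{eq:conj}
A(p,E(p)+\eps)\sim \mathrm{const}\cdot\eps^{\alpha(p)-1},\qquad \eps\to0^+,
\end{equation}
where $E(p)$ is the polaron energy and $\pi^2\alpha(p)$ is the sum of the squared phase shifts at the two Fermi points.

The exponent at zero momentum goes back to Castella and Zotos \cite{CZ}, and its momentum dependence was given by Lamacraft \cite{Lam}; see \cite{ZCG} for the analogous prediction for bosons. Shashi, Glazman, Caux and Imambekov \cite{SGCI} argued that constants like the one in \eqref{eq:conj} can be read off from finite-size overlaps. Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST} derived edge singularities in integrable models by replacing each overlap with its asymptotic form and then summing. These arguments are not proofs, and the more detailed analysis of the Bose gas in \cite{Koz} assumes the convergence of the series involved.

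For \eqref{eq:McG}, Gamayun, Pronko and Zvonarev \cite{GPZ} expressed the space-time Green's function as an integral of Fredholm determinants, and the momentum distribution of the impurity was analysed in \cite{GLZ}. More recently, Orso \cite{Orso} proved the power-law decay in $N$ of the ground-state overlap for attractive coupling. A single overlap does not determine $\mu_p$, however. A window of fixed width above the threshold contains a number of eigenstates that is exponential in $\sqrt N$, with up to $O(\sqrt N)$ particle--hole pairs. To our knowledge, neither \eqref{eq:conj} nor the existence of the density has been proved.

We prove both, with the constant, for all $c>0$ and all $p$ that are not odd integers. We also determine the threshold behaviour at the odd integers. The starting point is the summation scheme of \cite{KKMST}, whose limiting weights are the $z$-measures on partitions \cite{KOV,BO}. We bound the error for all states in the window by a functional of the partitions that has exponential moments under these measures. To resolve arbitrarily short energy intervals, we then couple the $z$-measures of different sizes and different parameters.

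\section{Statement of results}

\subsection{Threshold asymptotics}

Put $\kappa=c/2$. For $\theta,k\in\R$, let $\pi\varphi_\theta(k)$ be the argument of the nonzero number
\begin{equation}\label{eq:arg}
\cos\pi\theta+i\big(\sin\pi\theta-\kappa^{-1}k\cos\pi\theta\big),
\end{equation}
chosen continuous in $k$ and with $\varphi_\theta(0)=\theta$. Thus $\varphi_\theta\equiv\theta$ for $\theta\in\Z+\frac12$, and otherwise
\[
\tan\pi\varphi_\theta(k)=\frac{\Lambda-k}{\kappa},\qquad \Lambda=\kappa\tan\pi\theta .
\]
The function $\varphi_\theta(k)$ is real analytic, with $\partial_\theta\varphi_\theta>0$ and $\varphi_{\theta+1}=\varphi_\theta+1$. Hence
\[
p(\theta)=\int_{-1}^1\varphi_\theta(k)\,dk
\]
is an analytic diffeomorphism of $\R$, which maps $\Z+\frac12$ onto the odd integers. We regard the following quantities as functions of either $p$ or $\theta$:
\begin{equation}\label{eq:data}
\begin{gathered}
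E=1+2\int_{-1}^1k\varphi_\theta(k)\,dk,\qquad v=\frac{dE}{dp},\\
\zeta_\pm(k)=\tfrac12\pm\varphi_\theta(k),\qquad z_\pm=\zeta_\pm(\pm1),\qquad \alpha=z_+^2+z_-^2,\qquad \sigma=\min\{1,z_+^2,z_-^2\}.
\end{gathered}
\end{equation}
The function $E(p)$ has period $2$, and $|v|<2$ by Lemma \ref{lem:disp}. We have $\sigma>0$ unless $p=\pm1$. With $G$ the Barnes function, set
\begin{multline}\label{eq:Z}
\cZ=\frac{(2\pi)^{z_++z_-}\,G(1-z_+)^2\,G(1-z_-)^2}{\kappa\,(1-z_+-z_-)}\\
\times\exp\bigg(-\frac12\iint_{[-1,1]^2}\Big(\frac{\varphi_\theta(k)-\varphi_\theta(k')}{k-k'}\Big)^2dk\,dk'
-\sum_\pm\int_{-1}^1\frac{\zeta_\pm(k)^2-z_\pm^2}{1\mp k}\,dk\bigg).
\end{multline}
This number is positive when $p$ is not an odd integer.

\begin{theorem}\label{thm:main}
Let $c>0$, and let $p\in\R$ not be an odd integer. Then $\mu_p((-\infty,E(p)])=0$. On some interval $(E(p),E(p)+\eps_0)$ the measure $\mu_p$ is absolutely continuous, and it has a density satisfying
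\begin{equation}\label{eq:main}
A(p,E(p)+\eps)=\frac{\cZ(p)\,\eps^{\alpha-1}}{\Gamma(\alpha)\,(4-2v)^{z_+^2}\,(4+2v)^{z_-^2}}
\Big[1+O\Big(\eps^\sigma\ln\frac1\eps\Big)\Big],\qquad\eps\to0^+ .
\end{equation}
\end{theorem}

At the remaining momenta we have $E=1$ and $v=0$, and the coupling drops out of the leading term.

\begin{theorem}\label{thm:odd}
Let $c>0$ and $|p|=2m+1$ with an integer $m\ge0$, so that $\alpha=(m+1)^2+m^2$. Then $\mu_p((-\infty,1])=0$. If $m=0$, then
\begin{equation}\label{eq:kF}
\mu_p([1,1+\eps])=\frac\eps4\Big[1+O\Big(\eps\ln\frac1\eps\Big)\Big],\qquad\eps\to0^+.
\end{equation}
If $m\ge1$, then $\mu_p$ is absolutely continuous on some interval $(1,1+\eps_0)$, with a density satisfying
\begin{equation}\label{eq:odd}
A(p,1+\eps)=C_m\,\eps^{\alpha+2m-1}\Big[1+O\Big(\eps\ln\frac1\eps\Big)\Big],\qquad\eps\to0^+,
\end{equation}
where
\[
C_m=\frac{G(m+1)^2G(m+2)^2}{4^{\alpha+m}\,\Gamma((m+1)^2)\,\Gamma(m^2)}\int_0^1\big(y-\tfrac12\big)^{2m}y^{(m+1)^2-1}(1-y)^{m^2-1}dy .
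\]
\end{theorem}

Thus at $p=\pm3,\pm5,\dots$ the exponent exceeds the one in \eqref{eq:conj} by $|p|-1$. The cause is a zero of the amplitude. Indeed, for $\theta=m+\frac12-y$ with $m\ge0$ and $y\to0$, we have
\[
\varphi_\theta=\theta+O(y^2),\qquad \kappa(1-z_+-z_-)\sim2\pi y^2,\qquad |G(y-m)|\sim G(m+2)|y|^{m+1}.
\]
Together with the symmetry $p\mapsto-p$, this shows that $\cZ$ extends to a real analytic function on $\R$, and
\begin{equation}\label{eq:Zodd}
\cZ(2m+1-s)=G(m+1)^2G(m+2)^2\,(s/2)^{2m}\,(1+O(s)).
\end{equation}

\begin{remark}
Our results concern equal masses, repulsive coupling and the lower threshold. At $p=\pm1$ we prove only the integrated statement \eqref{eq:kF}. We do not claim that the error term in \eqref{eq:main} is optimal.
\end{remark}

\subsection*{Applications}

The threshold governs the imaginary-time Green's function $\mathcal G(p,t)=\int e^{-t\omega}\mu_p(d\omega)$, which at $p=0$ solves a trapping problem. Let $N$ traps perform stationary Dyson Brownian motion on the circle of length $\pi N$; that is, they are Brownian motions with generator $\partial^2$, conditioned never to collide. An independent Brownian particle with the same generator is killed by the potential $2c\,\delta$ carried by each trap. Denote by $\mathcal S_N(t)$ the annealed probability that it is alive at time $t$.

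\begin{corollary}
If $p$ is not an odd integer, then
\[
\mathcal G(p,t)\sim\frac{\cZ(p)\,t^{-\alpha}e^{-E(p)t}}{(4-2v)^{z_+^2}(4+2v)^{z_-^2}},\qquad t\to\infty .
\]
Moreover, $\mathcal S(t)=\lim_{N\to\infty}\mathcal S_N(t)$ exists, and as $t\to\infty$,
\[
\mathcal S(t)\sim\cZ(0)\,(4t)^{-\frac{2}{\pi^2}\arctan^2\kappa}\,e^{-E(0)t},\qquad
E(0)=1-\frac2\pi\Big((1+\kappa^2)\arctan\frac1\kappa-\kappa\Big).
\]
\end{corollary}

\begin{proof}
Integrate \eqref{eq:main} against $e^{-t\eps}$. The spectrum above $E(p)+\eps_0$ contributes an exponentially smaller amount, which gives the first claim. The motion of the traps is the ground-state transform of the free fermion semigroup, so the Feynman--Kac formula gives $\mathcal S_N(t)=\int e^{-t\omega}\mu_{N,0}(d\omega)$. Since $H_N(0)\ge0$, this converges to $\mathcal G(0,t)$. At $p=0$ we have $\theta=v=0$ and $z_\pm=\frac1\pi\arctan\kappa$.
\end{proof}

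\subsection{The related overlap and its asymptotics}

The constant \eqref{eq:Z} comes from the polaron state, which is the Bethe eigenstate with consecutive quantum numbers; see Section \ref{sec:bethe}.

\begin{theorem}\label{thm:overlap}
Let $p$ not be an odd integer, and let $p_N=p+O(1/N)$. The squared overlap of $\Omega_N$ with the normalized polaron state of $H_N(p_N)$ is $\cZ(p)N^{-\alpha(p)}(1+o(1))$.
\end{theorem}

Asymptotics of this type for individual overlaps are well known; see \cite{Sla,CZ,GLZ,Orso}. We include a derivation because we need uniformity in $\theta$ up to the half-integers. Theorems \ref{thm:main} and \ref{thm:overlap} together confirm, for this model, the relation between amplitudes and overlaps proposed in \cite{SGCI}.

Section \ref{sec:cauchy} constructs $\mu_p$ and writes $\mu_{N,p}$ as a sum of squared Cauchy determinants. In Section \ref{sec:low} we label the states near the threshold by pairs of partitions. Their weights are analysed in Section \ref{sec:weights}, which contains the proof of Theorem \ref{thm:overlap}. Section \ref{sec:z} supplies two estimates for the $z$-measures, and the summation is carried out in Section \ref{sec:proof}. Standard facts about partitions are listed in Appendix \ref{app}. Constants may depend on $c$ and $p$, but not on $N$, $\eps$ or the state.

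\section{Relation with a Cauchy determinant}\label{sec:cauchy}

\subsection{The thermodynamic limit}

\begin{proposition}\label{prop:limit}
For every $p\in\R$ there is a probability measure $\mu_p$ such that $\mu_{N,p_N}\to\mu_p$ weakly whenever $p_N\to p$.
\end{proposition}

\begin{proof}
We work in the fermionic Fock space over $L^2(\R)$, with annihilation operators $b(\cdot)$. Let $[k]$ be the point of $h\Z$ nearest to $k$. The interval $[-1,1]$ is a union of $N$ cells on which $[k]$ is constant. Put
\[
K_N=\Big(p_N-d\Gamma\big([k]\operatorname{sgn}(k^2-1)\big)\Big)^2+d\Gamma\big(|[k]^2-1|\big),\qquad
\mathsf a=\frac{b(1_{|k|>1})+b^*(1_{|k|<1})}{\sqrt{2\pi}} .
\]
Define $K$ in the same way, with $p$ and $k$ in place of $p_N$ and $[k]$.

Consider the vectors that are built from functions constant on cells and have equally many quanta inside and outside $[-1,1]$. They form a reducing subspace for the form sum $K_N+2c\,\mathsf a^*\mathsf a$. The particle--hole transformation identifies the restriction with $H_N(p_N)$, and the vacuum with $\Omega_N$.

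The multiplication operators $R_N=(1+K_N)^{-1/2}$ converge strongly to $R=(1+K)^{-1/2}$. By the Cauchy--Schwarz inequality, for $M\ge4$,
\[
\|b(1_{|k|>M})R_N\|^2\le\int_{|k|>M}\frac{dk}{[k]^2-1}\le\frac CM,
\]
and the same bound holds for $R$. The rest of $\mathsf a$ is bounded and independent of $N$. Hence the bounded operators $B_N=\mathsf aR_N$ and their adjoints converge strongly. It follows that
\[
(1+K_N+2c\,\mathsf a^*\mathsf a)^{-1}=R_N(1+2cB_N^*B_N)^{-1}R_N
\]
converges strongly to $(1+K+2c\,\mathsf a^*\mathsf a)^{-1}$. We take for $\mu_p$ the spectral measure of $K+2c\,\mathsf a^*\mathsf a$ in the vacuum.
\end{proof}

\subsection{Bethe states}\label{sec:bethe}

Write $\varpi=|\cos\pi\theta|$ and
\[
w(k)=-\varphi_\theta'(k)=\frac{\cos^2\pi\varphi_\theta(k)}{\pi\kappa}.
\]
The modulus of \eqref{eq:arg} is bounded above and below for $|k|\le2$. Therefore, uniformly in $\theta$ and $|k|\le2$,
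\begin{equation}\label{eq:unif}
|\cos\pi\varphi_\theta(k)|\asymp\varpi,\qquad w(k)\asymp\varpi^2,\qquad w'(k)=O(\varpi^2),\qquad \partial_\theta\varphi_\theta(k)\asymp1 .
\end{equation}

For $j\in\Z+\frac12$, let $k_j=k_j(\theta)$ be the unique solution of
\begin{equation}\label{eq:bethe}
k_j=h\big(j+\varphi_\theta(k_j)\big),
\end{equation}
and put $x_j=k_j/h$, $w_j=w(k_j)$ and $a_j=hw_j/(1+hw_j)$. For a set $J\subset\Z+\frac12$ with $N+1$ elements, let
\[
P_J(\theta)=\sum_{j\in J}k_j,\qquad E_J(\theta)=\sum_{j\in J}k_j^2-E_N^0 .
\]
For $\theta\notin\Z+\frac12$, let
\begin{equation}\label{eq:W}
W_J(\theta)=\frac{\pi h\,D_J^2}{\kappa\sum_{J}a_j\prod_{J}(1+hw_j)},\qquad
D_J=\frac{G(N+1)\prod_{i<j}(x_j-x_i)}{\prod_{j}\Gamma(\frac{N+1}2+x_j)\,\Gamma(\frac{N+1}2-x_j)},
\end{equation}
where all indices run over $J$.

The function $P_J$ is an increasing bijection of $\R$. Given the total momentum $p$, define $\theta_J$ by $P_J(\theta_J)=p$. If $p\notin h\Z$, then $\theta_J\notin\Z+\frac12$. The pairs $(J,\theta)$ and $(J-1,\theta+1)$ have the same roots, and by a \emph{state} we mean a set $J$ modulo translations. The polaron state is
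\[
J_0=\{-N/2,\,-N/2+1,\dots,N/2\}.
\]

The eigenfunctions and overlaps in the next proposition are known \cite{McG,Edw,CZ,GPZ}. We recall their derivation, and we prove completeness by spectral averaging in the manner of \cite{SW}.

\begin{proposition}\label{prop:bethe}
For almost every $p$,
\[
\mu_{N,p}=\sum_{\text{\rm states }J}W_J(\theta_J)\,\delta_{E_J(\theta_J)} .
\]
\end{proposition}

\begin{proof}
We use representatives with $|\theta|<\frac12$, so that $\Lambda$ ranges over $\R$. On $\mathfrak h=L^2(0,L)\oplus\mathbb C$, consider the operator
\[
t_\Lambda(f,d)=\Big(-if',\ \Lambda d+\sqrt{2\kappa}\,\frac{f(0)+f(L)}2\Big),\qquad f\in H^1(0,L),\quad f(L)-f(0)=i\sqrt{2\kappa}\,d .
\]
It is symmetric, and solving the first order equation shows that it has a compact resolvent at every nonreal point. Its eigenvalues are the solutions of $e^{ikL}=(k-\Lambda+i\kappa)/(k-\Lambda-i\kappa)$, which are the numbers $k_j$. Thus
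\[
e_j=\sqrt{a_j}\,(f_j,1),\qquad f_j(y)=(2\kappa)^{-1/2}(k_j-\Lambda-i\kappa)e^{ik_jy},
\]
is an orthonormal basis of $\mathfrak h$. Note that $a_j=\partial_\Lambda k_j$.

Let $\Pi$ be the projection of $\bigwedge^{N+1}\mathfrak h$ onto $(0,1)\wedge\bigwedge^NL^2$, and identify its range with $\bigwedge^NL^2$. The vector $\Phi_J=\Pi\bigwedge_{j\in J}e_j$ satisfies
\[
\Phi_J\propto\det\big[f_j(y_1),\dots,f_j(y_N),1\big]_{j\in J},\qquad \|\Phi_J\|^2=\sum_Ja_j=\partial_\Lambda P_J .
\]
The numbers $f_j(L)-f_j(0)$ and $f_j'(0)-f_j'(L)-cf_j(0)$ do not depend on $j$. Hence $\Phi_J$ is periodic and satisfies the jump condition
\[
\partial_{y_l}\Phi_J|_{y_l=0}-\partial_{y_l}\Phi_J|_{y_l=L}=c\,\Phi_J|_{y_l=0}
\]
required by \eqref{eq:fiber}. Each plane wave in the determinant omits exactly one $k_j$. So $\Phi_J$ is an eigenfunction of $H_N(P_J)$ with eigenvalue $E_J$.

Since $\langle L^{-1/2}e^{iqy},f_j\rangle=\sqrt{2\kappa/L}\,/(k_j-q)$, Cauchy's determinant formula gives
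\[
|\langle\Omega_N,\Phi_J\rangle|^2=\Big(\frac{\kappa h}\pi\Big)^N\prod_Ja_j\cdot\frac{\prod_{i<j}(k_i-k_j)^2\prod_{q<q'}(q-q')^2}{\prod_{j,q}(k_j-q)^2}.
\]
Insert $w_j=\sin^2(\pi x_j)/(\pi\kappa)$ and
\[
\frac{\sin\pi x}{\pi\prod_q(x-q/h)}=\pm\frac1{\Gamma(\frac{N+1}2+x)\Gamma(\frac{N+1}2-x)} .
\]
The result is $|\langle\Omega_N,\Phi_J\rangle|^2/\|\Phi_J\|^2=W_J$.

It remains to prove completeness. On $\bigwedge^{N+1}\mathfrak h$ we have $T_\Lambda:=d\Gamma(t_\Lambda)=T_0+\Lambda\Pi$. Fix $\Psi\in\operatorname{Ran}\Pi$ and $\Im z>0$. On $\operatorname{Ran}\Pi$, the operator $X=\Pi(T_0-z)^{-1}\Pi$ is injective and $\Im X\ge0$. The function
\[
F(\Lambda)=\langle\Psi,(T_\Lambda-z)^{-1}\Psi\rangle=\langle\Psi,X(1+\Lambda X)^{-1}\Psi\rangle
\]
is holomorphic, with $\Im F\ge0$, for $\Im\Lambda<\Im z$. As $\Lambda\to-i\infty$ we have $(1+\Lambda X)^{-1}\to0$ strongly, and so $\Lambda F(\Lambda)\to\|\Psi\|^2$. The Herglotz representation gives $\int_\R\Im F\,d\Lambda=\pi\|\Psi\|^2$. Since $z$ is arbitrary, for every Borel set $I$ we get
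\[
\int_\R\sum_J|\langle\Phi_J,\Psi\rangle|^2\,1_I(P_J)\,d\Lambda=|I|\,\|\Psi\|^2 .
\]
Substitute $dP_J=\|\Phi_J\|^2d\Lambda$, and let $\Psi$ run through a countable dense set. For almost every $p$, the vectors $\Phi_J/\|\Phi_J\|$ with $P_J=p$ then satisfy Parseval's identity for all $\Psi$. Unit vectors with this property form an orthonormal basis.
\end{proof}

From now on $p$ is fixed. We choose $p_N\notin h\Z$ with $|p_N-p|\le h$ such that Proposition \ref{prop:bethe} holds at $p_N$, and $\theta_J$ refers to the total momentum $p_N$.

\section{The states near the threshold}\label{sec:low}

\subsection{An inequality for the dispersion relation}

Let $g$ be the $2$-periodic function with $g(y)=y(2-y)$ on $[0,2]$. It is a concave increasing function of $\operatorname{dist}(y,2\Z)$, and therefore even and subadditive. We also have $g(k-1)\le|k^2-1|$ for all real $k$.

\begin{lemma}\label{lem:disp}
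We have $\sup|v|<2$. There is $\eta=\eta(c)>0$ such that
\[
E(p)-E(p-y)\le(1-\eta)\,g(y),\qquad p,y\in\R .
\]
\end{lemma}

\begin{proof}
The number $\bar k=v/2$ is the mean of $k$ on $[-1,1]$ for the weight $\partial_\theta\varphi_\theta$. By \eqref{eq:unif}, this gives the first claim.

Suppose that $\Lambda$ is finite. Then $\partial_\Lambda\varphi_\theta=w$ and $\partial_\Lambda w=-w'$. With $M=\int_{-1}^1w=dp/d\Lambda$, integration by parts gives
\[
E''(p)=\frac2{M^2}\Big(M-(1-\bar k)w(1)-(1+\bar k)w(-1)\Big).
\]
Substitute $k=\Lambda+\kappa\tan t$ with $t\in[a,b]$. Put $\ell=b-a=\pi M$, and let $T$ be the average of $\tan t$ over $[a,b]$. Then
\[
(1-\bar k)w(1)+(1+\bar k)w(-1)=\frac{\sin\ell}\pi\big(\cos(a+b)+T\sin(a+b)\big).
\]
Pairing the points $\frac{a+b}2\pm t$ shows that $T$ is an average of $\sin(a+b)/(\cos(a+b)+\cos2t)$, where the denominator is positive. Hence $T\sin(a+b)\ge1-\cos(a+b)$, and
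\[
E''(p)\le\frac{2\pi(\ell-\sin\ell)}{\ell^2}.
\]
The right side tends to $0$ with $\ell$. It is less than $2$ on $(0,\pi)$, because $\sin\ell>\ell(\pi-\ell)/\pi$ there. Since $\ell\le2\arctan(1/\kappa)<\pi$, we obtain $E''\le2(1-\eta)$ for some $\eta>0$, and by continuity this holds on all of $\R$.

For $y\in[0,2]$, apply the concavity of $E(p)-(1-\eta)p^2$ at the points $p-2$, $p-y$, $p$, and use $E(p-2)=E(p)$. This gives the inequality, and periodicity extends it to all $y$.
\end{proof}

\subsection{Parametrization by two partitions}

For partitions $\lambda^\pm$, write
\[
n_\pm=|\lambda^\pm|,\qquad u_\pm=hn_\pm,\qquad u=u_++u_-,\qquad s=u_+-u_- .
\]
When $u\le\frac14$, that is $n_++n_-\le N/8$, put
\[
J(\lambda^+,\lambda^-)=\Big\{\pm\Big(\frac N2+1-i+\lambda_i^\pm\Big):\ 1\le i\le\frac{N+1}2\Big\}.
\]
Different pairs give different states. Indeed, these sets contain $\pm\frac12$, so a nontrivial translation changes the number of positive elements. The set $J(\lambda^+,\lambda^-)$ is reached from $J_0$ by $u/h$ unit moves: adding a box of content $\gamma$ to $\lambda^\pm$ moves the element $\pm(\frac N2+\gamma)$ to $\pm(\frac N2+\gamma+1)$.

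We have $h^2\sum_{J_0}j^2-E_N^0=1+1/N$. Riemann sums therefore give, uniformly for bounded $\theta$,
\begin{equation}\label{eq:riemann}
P_{J_0}(\theta)=p(\theta)+O(h),\qquad E_{J_0}(\theta)=E(p(\theta))+O(h).
\end{equation}

\begin{proposition}\label{prop:low}
All states satisfy $E_J(\theta_J)\ge E(p)-O(h)$. For small fixed $\eps>0$ and large $N$, each state with $E_J(\theta_J)\le E(p)+\eps$ is of the form $J(\lambda^+,\lambda^-)$ with $u\le3\eps/\eta$.
\end{proposition}

\begin{proof}
Take the representative with $\theta=\theta_J\in(-\frac12,\frac12)$. Then $|k_j-hj|<h/2$ for all $j$. Let $\Sigma=J\triangle J_0$ and $\ex=\sum_{\Sigma}|k_j^2-1|$. The sets $J\setminus J_0$ and $J_0\setminus J$ have the same size. Moreover, $|k_j|>1$ for $j\notin J_0$, and $|k_j|<1$ for $|j|<N/2$. Consequently
\[
E_J=E_{J_0}(\theta)+\ex+O(h),\qquad p_N-P_{J_0}(\theta)=\sum_\Sigma\pm(k_j-1).
\]
The properties of $g$ give $g(p-p(\theta))\le\ex+O(h)$. By \eqref{eq:riemann} and Lemma \ref{lem:disp},
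\begin{equation}\label{eq:coercive}
E_J\ge E(p)+\eta\,\ex-O(h).
\end{equation}

Suppose that $E_J\le E(p)+\eps$, with $\eps$ so small that \eqref{eq:coercive} forces $\ex\le\frac18$. Since
\[
h\big||j|-N/2\big|\le2\big||k_j|-1\big|\le2|k_j^2-1|,
\]
we have $\sum_\Sigma\big||j|-N/2\big|\le2\ex/h$. In particular, $\Sigma$ has $O(\sqrt N)$ elements and avoids $(-3N/8,3N/8)$. Let $\frac{N+1}2+r$ be the number of positive elements of $J$, so that $r=O(\sqrt N)$. Then $J-r$ has exactly $\frac{N+1}2$ positive elements, and hence equals $J(\lambda^+,\lambda^-)$ for two partitions. Summing its elements of each sign gives
\[
n_\pm=\sum_{j\in\Sigma,\ \pm j>0}\big||j|-N/2\big|-\frac{r(r\pm1)}2 .
\]
Thus $u\le2\ex$, and the claim follows from \eqref{eq:coercive}.
\end{proof}

Define $\theta_s$ by $P_{J_0}(\theta_s)=p_N-s$. It depends on the partitions only through $s$, and $p(\theta_s)=p-s+O(h)$.

\begin{lemma}\label{lem:energy}
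Uniformly for $J=J(\lambda^+,\lambda^-)$ with $u\le\frac14$,
\begin{gather}
|\theta_J-\theta_s|\le Ch\cos^2\pi\theta_J,\label{eq:theta}\\
E_J(\theta_J)=E(p-s)+2u+2h^2\sum_\pm\sum_{\square\in\lambda^\pm}\gamma(\square)+O(h).\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
We have $P_J(\theta)=s+h\sum_J\varphi_\theta(k_j)$ and $|\varphi_\theta-\theta|<1$. So $\theta_J$ is bounded, and $|k_j|\le2$ for $j\in J$ and large $N$. By \eqref{eq:unif}, a unit move changes $h\sum\varphi_\theta(k_j)$ by $O(h^2\varpi^2)$. Hence $P_J(\theta)=s+P_{J_0}(\theta)+O(h\varpi^2)$. Since $\partial_\theta P_{J_0}\asymp1$, this proves \eqref{eq:theta}.

A move of content $\gamma$ changes $h^2\sum j^2$ by $2h+h^2(2\gamma+1)$, and it changes $\sum(k_j^2-h^2j^2)$ by $O(h^2)$. Sum over the moves, and use \eqref{eq:riemann} and \eqref{eq:theta}, to obtain \eqref{eq:energy}.
\end{proof}

\section{Asymptotic analysis of the weights}\label{sec:weights}

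In this section $\theta$ ranges over a bounded subset of $\R\setminus(\Z+\frac12)$, and all estimates are uniform in $\theta$. We write $\psi=\Gamma'/\Gamma$.

Define $f$ by $f(t)=\varphi_\theta(t+hf(t))$, so that $x_j=j+f(hj)$. For $|t|\le\frac32$ and large $N$, \eqref{eq:unif} gives
\[
f-\varphi_\theta=O(h\varpi^2),\qquad f'=O(\varpi^2),\qquad f''=O(\varpi^2),\qquad f'-\varphi_\theta'=O(h).
\]
It also shows that the numbers $\frac12\pm f(t)$ are at distance at least $\varpi/C$ from $\Z$. Put
\begin{equation}\label{eq:d}
d_{ij}=\frac{f(hj)-f(hi)}{j-i}=O(h),\qquad\text{so that}\qquad x_j-x_i=(j-i)(1+d_{ij}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:overlap}}

We show that
\begin{equation}\label{eq:W0}
W_{J_0}(\theta)=\cZ(\theta)\,N^{-\alpha(\theta)}(1+o(1)).
\end{equation}
The overlap formula in the proof of Proposition \ref{prop:bethe} holds for every $\theta\notin\Z+\frac12$, so the theorem follows from \eqref{eq:W0} and \eqref{eq:riemann}.

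For integers $a\ge0$, let
\[
F_a(z)=\frac{a!\,e^{-z\psi(a+1)}}{\Gamma(a+1-z)}=\prod_{l>a}\Big(1-\frac zl\Big)e^{z/l}.
\]
On $J_0$ we have $\prod_{i<j}(j-i)=\prod_{a=0}^Na!=G(N+2)$ and
\[
\sum_{i<j}d_{ij}=\sum_jf(hj)\Big(\psi\big(\tfrac N2+j+1\big)-\psi\big(\tfrac N2-j+1\big)\Big).
\]
Inserting these in \eqref{eq:W} gives the exact formula
\begin{equation}\label{eq:exact}
D_{J_0}=\frac{e^{\Xi}}{N!}\ \prod_{i<j}(1+d_{ij})e^{-d_{ij}}\ \prod_\pm\prod_{a=0}^NF_a(z_{\pm,a}),\qquad z_{\pm,a}=\tfrac12\pm f\big(\pm(1-ha)\big),
\end{equation}
where $\Xi=\sum_{a=0}^N\psi(a+1)=(N+1)(\psi(N+2)-1)$.

Stirling's formula gives $(e^\Xi/N!)^2\sim eN/(2\pi)$. The square of the product over $i<j$ equals $\exp(-\sum_{i<j}d_{ij}^2+O(h))$, which produces the double integral in \eqref{eq:Z}. For bounded $z$, the asymptotics of the Barnes function give
\[
\prod_{a=0}^NF_a(z)=\frac{G(1-z)\,G(N+2)}{G(N+2-z)}\,e^{-z\Xi}=G(1-z)\Big(\frac{2\pi}e\Big)^{z/2}N^{-z^2/2}(1+o(1)).
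\]
For $z$ between $z_\pm$ and $z_{\pm,a}$, we have
\[
\frac{F_a'(z)}{F_a(z)}=-\frac z{a+1}+O\Big(\frac1{\varpi(a+1)^2}\Big),
\]
while $|z_{\pm,a}-z_\pm|\le Ch(a+1)\varpi^2$. Therefore
\[
2\sum_{a=0}^N\ln\frac{F_a(z_{\pm,a})}{F_a(z_\pm)}=-\sum_{a=0}^N\frac{z_{\pm,a}^2-z_\pm^2}{a+1}+O(h\ln N)=-\int_{-1}^1\frac{\zeta_\pm(k)^2-z_\pm^2}{1\mp k}\,dk+o(1).
\]
Finally, let $M=\int_{-1}^1w=1-z_+-z_-$. Then $\sum a_j\sim M$ and $\prod(1+hw_j)\sim e^M$. When all factors are collected, the powers of $e$ cancel and \eqref{eq:W0} remains. \qed

\subsection{Excited states}

For $|\lambda|\le N/8$, put
\begin{equation}\label{eq:R}
R(\lambda)=h\sum_{\square\in\lambda}\ln\frac N{|\gamma(\square)|+1}.
\end{equation}
Each logarithm is larger than $1$. So $R$ increases when a box is added, and $R(\lambda)\ge h|\lambda|$. The polynomials $S_\lambda(z)$ are defined in \eqref{eq:S}.

\begin{proposition}\label{prop:weights}
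Uniformly for $J=J(\lambda^+,\lambda^-)$ with $u\le\frac14$,
\[
W_J(\theta_J)=\cZ\,N^{-\alpha}\,S_{\lambda^+}(z_+)^2\,S_{\lambda^-}(z_-)^2\,\exp\Big(O\big(R(\lambda^+)+R(\lambda^-)\big)+o(1)\Big),
\]
where $\cZ$, $\alpha$ and $z_\pm$ are evaluated at $\theta_s$.
\end{proposition}

\begin{proof}
We first compare $W_J(\theta)$ with $W_{J_0}(\theta)$ at the same $\theta$. A unit move changes $N$ of the numbers $d_{ij}$, each by $O(h^2)$. It changes $\sum a_j$ and $\prod(1+hw_j)$ by factors $1+O(h^2)$. Over all moves, these terms contribute $e^{O(u)}$.

Next consider $\Delta(J)=\prod_{i<j}(j-i)$. If $\lambda^-$ is empty, then $\Delta(J)/\Delta(J_0)=S_{\lambda^+}(N+1)$ by Weyl's dimension formula. In general, with $A_{il}=N+2-i-l$,
\begin{equation}\label{eq:weyl}
\frac{\Delta(J)}{\Delta(J_0)}=S_{\lambda^+}(N+1)\,S_{\lambda^-}(N+1)\prod_{i,l}\bigg(1-\frac{\lambda_i^+\lambda_l^-}{(A_{il}+\lambda_i^+)(A_{il}+\lambda_l^-)}\bigg).
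\end{equation}
The last product runs over nonempty rows, for which $A_{il}\ge3N/4$. It therefore equals $e^{O(u_+u_-)}$.

It remains to treat the Gamma functions. Consider the move $j\to j+1$ with $j=\frac N2+\gamma$, and put $z=\frac12+f(hj)$ and $z'=\frac12+f(hj+h)$. The move multiplies the reciprocal of the denominator of $D_J$ by
\[
\frac{\Gamma(N+\gamma+z)\,\Gamma(1-\gamma-z)}{\Gamma(N+\gamma+1+z')\,\Gamma(-\gamma-z')}
=-\frac{\gamma+z}{N+\gamma+z}\exp\int_z^{z'}\big(\psi(-\gamma-y)-\psi(N+\gamma+1+y)\big)dy .
\]
Here $|z'-z|\le Ch\varpi^2$, and the reflection formula gives $\psi(-\gamma-y)=\ln(|\gamma|+1)+O(1/\varpi)$. Furthermore,
\begin{equation}\label{eq:zgamma}
|z-z_+|\le Ch(|\gamma|+1)\varpi^2,\qquad |\gamma+z_+|\ge\varpi(|\gamma|+1)/C .
\end{equation}
So the multiplier equals
\[
-\frac{z_++\gamma}{N+1+\gamma}\,\exp O\Big(h\ln\frac N{|\gamma|+1}\Big).
\]
Moves at the left end are symmetric. The product of all these multipliers turns $S_{\lambda^\pm}(N+1)$ in \eqref{eq:weyl} into $S_{\lambda^\pm}(z_\pm)$, up to a sign and a factor $e^{O(R(\lambda^\pm))}$. Together with \eqref{eq:W0}, this proves the formula with parameters evaluated at $\theta_J$.

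We now pass to $\theta_s$, using \eqref{eq:theta}. By the second bound in \eqref{eq:zgamma} and its analogue for $z_-$, each $z_\pm+\gamma$ changes by a factor $1+O(h)$. The total cost is $e^{O(u)}$. The function $\cZ$ is analytic and can vanish only on $\Z+\frac12$, so $\partial_\theta\ln\cZ=O(1/\varpi)$. Hence $\cZ N^{-\alpha}$ changes by a factor $1+O(h\ln N)$.
\end{proof}

\section{Estimates for the $z$-measures}\label{sec:z}

For real $z\ne0$, let $\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots$ be the growth process described in Appendix \ref{app}. The law of $\lambda^{(n)}$ is the $z$-measure $M_{z,n}$.

\subsection{Boxes of small content}

At fixed $h|\lambda|$, the error \eqref{eq:R} can be of order $\ln N$. The next lemma shows that such partitions carry little weight.

\begin{lemma}\label{lem:moment}
For each $z_0$ there is $C$ such that, for $0<|z|\le z_0$ and $n\ge1$,
\[
\EE\,e^{Y_n/2}\le C,\qquad Y_n:=\frac1n\sum_{\square\in\lambda^{(n)}}\ln\frac n{|\gamma(\square)|+1}\ \ge0 .
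\]
\end{lemma}

\begin{proof}
We use the mixed $z$-measure and its determinantal structure, as in \cite{BO}. Put $\xi=1-\frac1{2n}$, and give each partition $\lambda$ the probability $\PP_\xi(\lambda)=(1-\xi)^{z^2}\xi^{|\lambda|}S_\lambda(z)^2$. By \eqref{eq:cauchyid},
\begin{equation}\label{eq:nb}
\PP_\xi(n\le|\lambda|\le2n)=(1-\xi)^{z^2}\sum_{l=n}^{2n}\xi^l\frac{(z^2)_l}{l!}\ge\frac{z^2}C .
\end{equation}
In Frobenius coordinates, \eqref{eq:giambelli} shows that $\PP_\xi(\lambda)$ is proportional to $\det[B(a_i,b_l)]^2$. Here, with $x=a+\frac12$ and $y=b+\frac12$,
\[
B(a,b)=\frac{z\,f_1(a)f_2(b)}{x+y},\qquad |f_1(a)|\le C\xi^{x/2}x^z,\qquad |f_2(b)|\le C\xi^{y/2}y^{-z}.
\]
By the Cauchy--Binet formula, $\{a_i\}$ is a determinantal process with kernel $B(1+B^*B)^{-1}B^*$.

Let $I=\{a:A\le x<2A\}$ with $A\ge\frac12$, and let $B_I$ consist of the rows of $B$ indexed by $I$. Since $B^*B\ge B_I^*B_I$, for every matrix $X$ we have
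\[
\EE_\xi\#\{i:a_i\in I\}\le\operatorname{tr}\big(B_I(1+B_I^*B_I)^{-1}B_I^*\big)\le\operatorname{rank}X+\|B_I-X\|_{\rm HS}^2 .
\]
For $|z|\le\frac14$, the choice $X=0$ gives the bound $Cz^2$. For $|z|>\frac14$, fix an integer $r\ge z_0$ and use
\[
\frac1{x+y}=\sum_{l=0}^{r-1}\frac{(-y)^l}{x^{l+1}}+\frac{(-y/x)^r}{x+y}
\]
in the columns with $y\le A$. In the other columns, use the same identity with $x$ and $y$ exchanged. This yields a matrix $X$ of rank at most $2r$ such that the entries of $B_I-X$ are $O(1/(x+y))$. So in both cases the expected number of $a_i$ in $I$ is at most $Cz^2$.

For $0\le\gamma<n$, the number of boxes of content $\gamma$ is $N_\gamma(\lambda)=\#\{i:a_i\ge\gamma\}$. It is nondecreasing along the growth process. Covering $[\gamma,2n)$ by dyadic blocks, we get
\[
\PP_\xi(n\le|\lambda|\le2n)\ \EE N_\gamma(\lambda^{(n)})\le\EE_\xi\#\{i:\gamma\le a_i<2n\}\le Cz^2\Big(1+\ln\frac n{\gamma+1}\Big).
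\]
We divide by \eqref{eq:nb}. Transposition, which replaces $z$ by $-z$, gives the same bound for negative contents. Jensen's inequality now yields
\[
\EE\,e^{Y_n/2}\le\frac Cn\sum_{|\gamma|<n}\Big(\frac n{|\gamma|+1}\Big)^{1/2}\Big(1+\ln\frac n{|\gamma|+1}\Big)\le C. \qedhere
\]
\end{proof}

\subsection{The sum of contents}

Put $Q_0=Q_1=0$ and
\[
Q_n=\frac2{n(n-1)}\sum_{\square\in\lambda^{(n)}}\gamma(\square),\qquad n\ge2 .
\]
The first part of the next lemma is a quantitative form of the convergence of characters in \cite{VK}.

\begin{lemma}\label{lem:Q}
There is a random variable $Q(z)\in[-1,1]$ with $\EE(Q_n-Q(z))^2\le C/n$. For $z,z'\ne0$ and $0<\tau<\frac12$, the variables $Q(z)$ and $Q(z')$ can be coupled so that
\begin{equation}\label{eq:coupling}
\PP\big(|Q(z)-Q(z')|>\tau\big)\le C\Big(\tau+|z-z'|\sqrt{\ln(1/\tau)}\Big).
\end{equation}
The constants are absolute.
\end{lemma}

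\begin{proof}
Let $4\le l\le n$. Let $X_l$ be the average of the transpositions in the symmetric group $\mathfrak S_l$, and let $\chi$ be the normalized character of $\lambda^{(n)}$. The element $X_l$ acts in the representation $\lambda^{(l)}$ as the scalar $Q_l\in[-1,1]$. By the branching rule,
\[
\EE[Q_l\mid\lambda^{(n)}]=\chi(X_l)=Q_n,\qquad \EE[Q_l^2\mid\lambda^{(n)}]=\chi(X_l^2)=\chi\big((12)(34)\big)+O(1/l).
\]
The last step holds because all but a fraction $O(1/l)$ of the pairs of transpositions are disjoint. Comparison with the case $l=n$ gives $\EE(Q_l-Q_n)^2\le C/l$. This proves the first statement.

By \eqref{eq:cauchyid}, the affinity $\mathcal A=\sum_\lambda\sqrt{M_{z,n}(\lambda)M_{z',n}(\lambda)}$ satisfies
\[
\mathcal A^2\ge\frac{(zz')_n^2}{(z^2)_n(z'^2)_n}=\prod_{l=1}^{n-1}\Big(1-\frac{l(z-z')^2}{(l+z^2)(l+z'^2)}\Big)\ge1-(z-z')^2(1+\ln n).
\]
The total variation distance between the two measures is at most $\sqrt{1-\mathcal A^2}$. So the two processes can be coupled to agree at time $n$, except with probability $|z-z'|\sqrt{1+\ln n}$. Take $n=\lceil\tau^{-3}\rceil$, and apply Chebyshev's inequality to $Q_n-Q$ in each process.
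\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Integral approximation of the spectral measure}

Fix a small $\eps>0$ and put $U=C_1\eps$, where $C_1$ is a large constant. By Proposition \ref{prop:low}, for large $N$ all states with energy at most $E(p)+2\eps$ are among the $J(\lambda^+,\lambda^-)$ with $u\le U$. We always let $N\to\infty$ at fixed $\eps$.

By \eqref{eq:cauchyid}, the main term in Proposition \ref{prop:weights} equals $V_N\,M_{z_+,n_+}(\lambda^+)\,M_{z_-,n_-}(\lambda^-)$, where
\begin{equation}\label{eq:V}
V_N=V_N(n_+,n_-)=2^{-\alpha}\cZ\,\nu_{z_+}(n_+)\,\nu_{z_-}(n_-),\qquad \nu_z(n)=h^{z^2}\frac{(z^2)_n}{n!},
\end{equation}
and the parameters are evaluated at $\theta_s$. For bounded $z$ we have
\begin{equation}\label{eq:nu}
\nu_z(n)\le Ch\,(hn+h)^{z^2-1},\qquad \sum_{l=0}^n\nu_z(l)=h^{z^2}\frac{(1+z^2)_n}{n!}.
\end{equation}

For each $s\in h\Z$ with $|s|\le U$, take two independent growth processes with parameters $z_\pm(\theta_s)$. They realize all the measures $M_{z_+,n_+}\otimes M_{z_-,n_-}$ with $h(n_+-n_-)=s$ on one probability space. Let $R_s^*$ be the sum of the values of $R$ for the two processes at time $n_*=\lfloor U/h\rfloor$, multiplied by the implied constant in Proposition \ref{prop:weights}. Since $R$ is monotone, $R_s^*$ bounds the error in that proposition simultaneously for all these pairs with $u\le U$. We have
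\[
R(\lambda^{(n_*)})=hn_*\Big(\ln\frac2{hn_*}+Y_{n_*}\Big).
\]
Lemma \ref{lem:moment} therefore gives, for each fixed $q<\infty$ and all small $\eps$,
\begin{equation}\label{eq:Rstar}
\|e^{R_s^*}-1\|_{L^q}\le C_q\,\eps\ln(1/\eps).
\end{equation}

Until Section \ref{sec:oddproof} we assume $p\ne\pm1$. For small $\eps$ we then have $z_\pm(\theta_s)^2\ge\sigma/2$, and \eqref{eq:nu} gives $\sum_{u\le U}V_N\le C\eps^\sigma$. With \eqref{eq:Rstar} and weak convergence, this yields $\mu_p((-\infty,E(p)+\eps))\le C\eps^\sigma$. Hence
\begin{equation}\label{eq:noatom}
\mu_p((-\infty,E(p)])=0 .
\end{equation}

We use $s$ and $t=\min(u_+,u_-)$ as coordinates on the triangle $u\le U$. Then $u=|s|+2t$ and $ds\,dt=du_+du_-$. For $Q_\pm\in[-1,1]$, define
\begin{gather}
X(s,t)=E(p-s)-E(p)+2u+Q_+u_+^2+Q_-u_-^2,\label{eq:X}\\
\rho(s,t)=2^{-\alpha}\cZ\,\frac{u_+^{z_+^2-1}u_-^{z_-^2-1}}{\Gamma(z_+^2)\Gamma(z_-^2)},\label{eq:rho}
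\end{gather}
where the parameters in \eqref{eq:rho} are evaluated at momentum $p-s$. Since $\sup|v|<2$, we have $X\asymp u$. For $C_1$ large, $X\in[\eps,2\eps]$ thus implies $\eps/C\le u\le U/2$.

Let $\phi\ge0$ be a Lipschitz function supported in $[\eps,2\eps]$, and set
\[
\Psi_s=\int\rho(s,t)\,\phi(X(s,t))\,dt .
\]
From now on, $Q_\pm$ are independent and distributed as $Q(z_\pm(p-s))$, unless stated otherwise.

\begin{lemma}\label{lem:integral}
For each fixed $r>1$ and all small $\eps$,
\[
\Big|\int\phi(\omega-E(p))\,\mu_p(d\omega)-\int\EE\Psi_s\,ds\Big|\le C\eps\ln\frac1\eps\int\|\Psi_s\|_{L^r}\,ds,
\]
with $C$ independent of $\phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, the number $E_J-E(p)$ is given up to $O(h)$ by \eqref{eq:X}, with $Q_\pm$ replaced by the values $Q_{n_\pm}$ of the two growth processes. By Lemma \ref{lem:Q}, passing from these values to their limits changes \eqref{eq:X} by $O(\sqrt h)$ in $L^2$. The sum $\sum V_N$ and the norms $\|e^{R^*_s}\|_{L^2}$ are bounded. So, up to $o(1)$, the integral $\int\phi(\omega-E(p))\,\mu_{N,p_N}(d\omega)$ lies between the two numbers
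\begin{equation}\label{eq:sandwich}
\sum_s\EE\Big[e^{\pm R_s^*}\sum_{h(n_+-n_-)=s}V_N(n_+,n_-)\,\phi(X)\Big].
\end{equation}
Here $X$ is formed with the limits $Q(z_\pm(\theta_s))$.

Where $\phi(X)\ne0$, the larger of $u_\pm$ is at least $\eps/C$. The corresponding factor in \eqref{eq:V} is then $hu_\pm^{z_\pm^2-1}\Gamma(z_\pm^2)^{-1}(1+o(1))$. For the other factor, \eqref{eq:nu} shows that the distribution function of $\sum_n\nu_z(n)\delta_{hn}$ tends to $t^{z^2}/\Gamma(1+z^2)$, uniformly in $t\le U$ and in the relevant $z$. Hence the inner sum in \eqref{eq:sandwich} is $h(\Psi_s+o(1))$, uniformly in $s$ and $Q_\pm$.

H\"older's inequality and \eqref{eq:Rstar} give
\[
\big|\EE[(e^{\pm R_s^*}-1)\Psi_s]\big|\le C\eps\ln(1/\eps)\,\|\Psi_s\|_{L^r}.
\]
Finally, $\Psi_s$ is a continuous function of $(s,Q_+,Q_-)$ on a compact set, and the law of $Q(z)$ is weakly continuous in $z$ by \eqref{eq:coupling}. The Riemann sums over $s$ therefore converge to the stated integrals.
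\end{proof}

We have $\partial_tX=4+O(\eps)$. Fix $x\in[\eps,2\eps]$. If $X(s,0)<x$, let $t_s>0$ be the unique solution of $X(s,t_s)=x$, and put
\[
\mathcal Y(s,x)=\frac{\rho(s,t_s)}{\partial_tX(s,t_s)} .
\]
Otherwise put $t_s=\mathcal Y(s,x)=0$. Then
\begin{equation}\label{eq:PsiY}
\Psi_s=\int\phi(x)\,\mathcal Y(s,x)\,dx .
\end{equation}
The weight $\rho$ may be singular at $t=0$, so we must show that $t_s$ is rarely very small.

\begin{lemma}\label{lem:anti}
For $0<\tau\le\eps$, uniformly in $x\in[\eps,2\eps]$,
\[
\int_{-U}^U\PP(0<t_s\le\tau)\,ds\le C\tau\big(1+\ln(\eps/\tau)\big).
\]
\end{lemma}

\begin{proof}
We treat $s>0$; the case $s<0$ is symmetric. Here
\[
X(s,0)=E(p-s)-E(p)+2s+s^2Q_+,
\]
and we use this formula also for $s>U$. The event $0<t_s\le\tau$ implies $x-5\tau\le X(s,0)<x$.

Let $b=2-\sup|v|$ and $s'=s+14\tau/b$. Couple the variables $Q_+$ belonging to $s$ and $s'$ as in \eqref{eq:coupling}. Except with probability $C\tau\sqrt{\ln(1/\tau)}$, and for small $\eps$,
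\[
X(s',0)-X(s,0)\ge14\tau-(s'^2-s^2)-s^2\tau>5\tau .
\]
With $F(s)=\PP(X(s,0)<x)$, we conclude that
\[
\PP(0<t_s\le\tau)\le F(s)-F(s+14\tau/b)+C\tau\sqrt{\ln(1/\tau)} .
\]
Since $0\le F\le1$, the integral over $0<s<U$ is at most $14\tau/b+C\eps\tau\sqrt{\ln(1/\tau)}$. This implies the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We treat the momenta $|p|=2m+1\ge3$ at the same time, and set $m=0$ when $p$ is not an odd integer. In this subsection $z_\pm$, $\alpha$ and $v$ denote the values at $p$.

Let $\rho_0$ be the function \eqref{eq:rho} with these values of $z_\pm$ and $\alpha$, and with $\cZ(p-s)$ replaced by its leading term as $s\to0$. That term is $\cZ(p)$ if $m=0$, and it is given by \eqref{eq:Zodd} otherwise. Let $A_0(x)$ be the density of the image of $\rho_0\,du_+du_-$ on $(0,\infty)^2$ under the map
\[
(u_+,u_-)\mapsto(2-v)u_++(2+v)u_-=2|s|-vs+4t .
\]
For $m=0$, the beta integral shows that $A_0(x)$ is the main term of \eqref{eq:main} at $\eps=x$. For $m\ge1$, the substitution $u_+=uy$, $u_-=u(1-y)$ gives the main term of \eqref{eq:odd}. In both cases,
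\begin{equation}\label{eq:A0}
A_0(x)=\frac14\int_{t_s^0>0}\rho_0(s,t_s^0)\,ds\asymp x^{\alpha+2m-1},\qquad t_s^0=\frac{x+vs-2|s|}4 .
\end{equation}

Let $x\in[\eps,2\eps]$. At the point $(s,t_s)$, the larger of $u_\pm$ is of order $\eps$, and the exponents in $\rho$ and $\rho_0$ differ by $O(\eps)$. Therefore, when $t_s>0$,
\begin{equation}\label{eq:Ybound}
\mathcal Y(s,x)\le C\eps^{-1}A_0(x)\,(t_s/\eps)^{\sigma-1-C\eps}.
\end{equation}
Fix $r>1$ with $r(1-\sigma)<1$. Split the range of $t_s$ dyadically and apply Lemma \ref{lem:anti}. For small $\eps$, this gives
\[
\int\EE\,\mathcal Y(s,x)^r\,ds\le C\eps\,\big(\eps^{-1}A_0(x)\big)^r .
\]
By H\"older's inequality on $[-U,U]$,
\begin{equation}\label{eq:Lr}
\int\|\mathcal Y(s,x)\|_{L^r}\,ds\le CA_0(x).
\end{equation}

We next compute the mean. Since $X(s,t)=2|s|-vs+4t+O(\eps^2)$, we have $t_s=t_s^0+O(\eps^2)$ whenever $t_s>0$. Let $K$ be a large constant.

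If $t_s^0\le K\eps^2$, then $t_s\le2K\eps^2$. By \eqref{eq:Ybound} and Lemma \ref{lem:anti}, these $s$ contribute $O(A_0(x)\eps^\sigma\ln(1/\eps))$ to $\int\EE\,\mathcal Y\,ds$. Their contribution to \eqref{eq:A0} is $O(A_0(x)\eps^\sigma)$.

If $t_s^0>K\eps^2$, then $t_s/t_s^0\in[\frac12,2]$, and
\[
\mathcal Y(s,x)=\frac14\rho_0(s,t_s^0)\Big[1+O\Big(\eps\ln\frac1\eps+\frac{\eps^2}{t_s^0}\Big)\Big].
\]
Here $\rho_0(s,t_s^0)\le C\eps^{-1}A_0(x)(t_s^0/\eps)^{\sigma-1}$, and $|\partial_st_s^0|\asymp1$ for $s\ne0$. So the error integrates to $O(A_0(x)\eps^\sigma\ln(1/\eps))$. Combining the two ranges, we find
\begin{equation}\label{eq:mean}
\int\EE\,\mathcal Y(s,x)\,ds=A_0(x)\Big[1+O\Big(\eps^\sigma\ln\frac1\eps\Big)\Big].
\end{equation}

Insert \eqref{eq:PsiY}, \eqref{eq:Lr} and \eqref{eq:mean} into Lemma \ref{lem:integral}, and use Minkowski's inequality. This gives
\[
\Big|\int\phi(\omega-E(p))\,\mu_p(d\omega)-\int\phi A_0\,dx\Big|\le C\eps^\sigma\ln\frac1\eps\int\phi A_0\,dx
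\]
for every nonnegative Lipschitz function $\phi$ supported in $[\eps,2\eps]$. The constant does not depend on $\phi$. Hence $\mu_p$ is absolutely continuous on $E(p)+(\eps,2\eps)$, with density $A_0\,[1+O(\eps^\sigma\ln(1/\eps))]$. As $\eps$ varies, these intervals cover some interval $(E(p),E(p)+\eps_0)$. Together with \eqref{eq:noatom}, this proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:odd}}\label{sec:oddproof}

For $m\ge1$ we have $\sigma=1$, and the result has just been proved. By reflection, only $p=1$ remains. Proposition \ref{prop:low} shows that $\mu_1$ is supported in $[1,\infty)$.

Since $v=0$, \eqref{eq:energy} gives $E_J=1+2u+O(u^2+h)$. We apply Proposition \ref{prop:weights}, \eqref{eq:Rstar} and weak convergence. It then suffices to prove that, for $U'=\frac\eps2(1+O(\eps))$ and large $N$,
\begin{equation}\label{eq:goal}
\sum_{u\le U'}V_N(n_+,n_-)=\frac{U'}2\Big[1+O\Big(\eps\ln\frac1\eps\Big)\Big].
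\end{equation}
At $\theta_s$ we have $z_+=1+O(|s|+h)$ and $z_-=O(|s|+h)$. Also $2^{-\alpha}\cZ=\frac12+O(\eps)$, by \eqref{eq:Zodd}. We use the estimate $(1+y)_n/n!=(n+1)^y(1+O(y))$, which holds for small $y$ uniformly in $n$.

If $s\ge0$, then $u_+\ge s$, so that $\nu_{z_+}(n_+)=h[1+O(\eps\ln(1/\eps))]$. By \eqref{eq:nu}, the sum of $\nu_{z_-}(n_-)$ over $2u_-\le U'-s$ equals $(U'-s+h)^{O(\eps^2)}(1+O(\eps^2))$. Summing over $s\in h\Z\cap[0,U']$ gives the right side of \eqref{eq:goal}.

If $s<0$, then $n_-\ge|s|/h\ge1$, so that $\nu_{z_-}(n_-)\le Cz_-^2/n_-\le Ch|s|$. At fixed $s$, the sum of $\nu_{z_+}(n_+)$ is $O(\eps)$. These terms contribute $O(\eps^3)$ in total.

This proves \eqref{eq:goal} and hence \eqref{eq:kF}, which also excludes an atom at $1$. \qed

\appendix

\section{Partitions and $z$-measures}\label{app}

The box in row $i$ and column $l$ of a partition has content $\gamma(\square)=l-i$, and $\mathrm{hk}(\square)$ denotes its hook length. We write $(x)_n=x(x+1)\cdots(x+n-1)$ and
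\begin{equation}\label{eq:S}
S_\lambda(z)=\prod_{\square\in\lambda}\frac{z+\gamma(\square)}{\mathrm{hk}(\square)} .
\end{equation}
This is the Schur function of $\lambda$ with all power sums equal to $z$. For a positive integer $z$, it is the dimension of the corresponding representation of $GL(z)$. The Cauchy identity and Giambelli's formula \cite[Sections I.3--I.4]{Mac} give
\begin{gather}
\sum_{|\lambda|=n}S_\lambda(z)S_\lambda(z')=\frac{(zz')_n}{n!},\label{eq:cauchyid}\\
S_\lambda(z)=\det\bigg[\frac{(-1)^{b_l}\,z\,(1+z)_{a_i}(1-z)_{b_l}}{a_i!\,b_l!\,(a_i+b_l+1)}\bigg]_{i,l},\label{eq:giambelli}
\end{gather}
where $a_i=\lambda_i-i\ge0$ and $b_l=\lambda_l'-l\ge0$ are the Frobenius coordinates.

For real $z\ne0$, the $z$-measure on partitions of $n$ is the probability measure
\[
M_{z,n}(\lambda)=\frac{n!\,S_\lambda(z)^2}{(z^2)_n}.
\]
Let $\dim\lambda$ be the dimension of the irreducible representation of the symmetric group indexed by $\lambda$. The $z$-measures are coherent \cite{KOV,BO}:
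\[
M_{z,n}(\mu)=\sum_{\lambda=\mu\cup\square}\frac{\dim\mu}{\dim\lambda}\,M_{z,n+1}(\lambda).
\]
Consequently there is a Markov chain $\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots$ with marginals $M_{z,n}$ and backward transition probabilities $\dim\mu/\dim\lambda$. We call it the growth process. Finally, the sum of all transpositions acts in the representation $\lambda$ as the scalar $\sum_{\square\in\lambda}\gamma(\square)$; see \cite[Section I.7]{Mac}.

\end{document}
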